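\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[A short proof of boundary partial regularity]{A short proof of partial regularity up to the boundary for the high dimensional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Gu proved that suitable weak solutions of the 4D time-dependent and the 6D stationary Navier--Stokes equations are H\"older continuous up to the boundary, outside a set of zero two-dimensional Hausdorff measure. We derive this theorem and its $\epsilon$-regularity criteria from a single decay inequality. The same argument covers interior points, curved boundaries, and both equations.
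\end{abstract}

\maketitle

\section{Introduction}

We study the time-dependent Navier--Stokes equations
\begin{equation}\label{ns}
u_t+u\cdot\nabla u-\Delta u+\nabla p=f,\qquad \nabla\cdot u=0
\end{equation}
in $Q_T=\Omega\times(0,T)$ with $\Omega\subset\bR^4$, and the stationary equations
\begin{equation}\label{sns}
u\cdot\nabla u-\Delta u+\nabla p=f,\qquad \nabla\cdot u=0
\end{equation}
in $\Omega\subset\bR^6$. Throughout, $u=0$ on $\partial\Omega$, and $f$ belongs to $L_6(Q_T)$ or $L_6(\Omega)$, respectively.

A distributional solution $(u,p)$ of \eqref{ns} is a \emph{suitable weak solution} if $u\in L_\infty(0,T;L_2(\Omega))\cap L_2(0,T;\mathring W^1_2(\Omega))$, $p\in L_{3/2}(Q_T)$, and
\begin{multline}\label{lei}
\int_\Omega|u|^2\psi(x,t)\,dx+2\int_{Q_t}|\nabla u|^2\psi\\
\le\int_{Q_t}\big(|u|^2(\psi_t+\Delta\psi)+(|u|^2+2p)u\cdot\nabla\psi+2f\cdot u\psi\big)
\end{multline}
for every nonnegative $\psi\in C_0^\infty(\bar\Omega\times(0,T])$ and a.e.\ $t$. For \eqref{sns} one requires $u\in\mathring W^1_2(\Omega)$, $p\in L_{3/2}(\Omega)$, and
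\begin{equation}\label{slei}
2\int_\Omega|\nabla u|^2\psi\le\int_\Omega\big(|u|^2\Delta\psi+(|u|^2+2p)u\cdot\nabla\psi+2f\cdot u\psi\big)
\end{equation}
for every nonnegative $\psi\in C_0^\infty(\bar\Omega)$. A point of $\bar\Omega\times(0,T]$, or of $\bar\Omega$, is \emph{regular} if $u$ is H\"older continuous in a relative neighborhood of it, and \emph{singular} otherwise.

Partial regularity in three dimensions goes back to Scheffer \cite{Sch} and to Caffarelli, Kohn, and Nirenberg \cite{CKN}. Shorter proofs were found by Lin \cite{Lin}, Ladyzhenskaya and Seregin \cite{LS}, and Kukavica \cite{Ku}, among others. Seregin \cite{Se02} treated flat boundaries, and Seregin, Shilkin, and Solonnikov \cite{SSS} treated curved ones. The 5D stationary theory is due to Struwe \cite{St} and, near the boundary, to Kang \cite{Ka}.

For \eqref{ns} and \eqref{sns}, the energy space embeds into $L_3$, but not compactly. Interior partial regularity was proved by Dong and Strain \cite{DS} for \eqref{sns} and by Dong and Gu \cite{DG1} for \eqref{ns}; see also Wang and Wu \cite{WW}. Dong and Gu \cite{DG} then reached the boundary. They obtain a small rate of decay by an induction over super-geometric radii, raise the rate by a bootstrap, compare $u$ with a solution of the heat or Laplace equation, and combine the outcome with the interior theory. For curved boundaries they outline a reduction along the lines of \cite{SSS}. Independently, Liu and Wang \cite{LW} treated \eqref{sns} near a flat boundary, using a test function with a free parameter and a similar bootstrap. These schemes were developed further by Dong and Wang \cite{DW} and by Li and Wang \cite{LiW}, who removed the pressure from the stationary one-scale criterion. Our purpose is to give a simpler proof of the results of \cite{DG}.

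To state them, put $\Omega(\hat x,r)=\Omega\cap B(\hat x,r)$ for $\hat x\in\bar\Omega$. For \eqref{ns}, let $\hat z=(\hat x,\hat t)$ and $\omega(\hat z,r)=\Omega(\hat x,r)\times(\hat t-r^2,\hat t)$, always with $r^2\le\hat t\le T$. For \eqref{sns}, let $\hat z=\hat x$ and $\omega(\hat z,r)=\Omega(\hat x,r)$. In both cases $[p]_r$ is the mean of $p$ over $\Omega(\hat x,r)$, and
\begin{align*}
E(r)&=r^{-2}\int_{\omega(\hat z,r)}|\nabla u|^2,& C(r)&=r^{-3}\int_{\omega(\hat z,r)}|u|^3,\\
D(r)&=r^{-3}\int_{\omega(\hat z,r)}|p-[p]_r|^{3/2},& G(r)&=r^4\Big(\int_{\omega(\hat z,r)}|f|^6\Big)^{1/3}.
\end{align*}
In the following theorems, $(u,p)$ is a suitable weak solution of either \eqref{ns} or \eqref{sns}. In the first two, $\hat z$ may be an interior point or a boundary point.

\begin{theorem}\label{th1}
Let $\Omega$ be a bounded $C^2$ domain. There is $\epsilon_0>0$, depending only on $\Omega$, such that $\hat z$ is regular whenever
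\[
\limsup_{r\searrow0}E(r)\le\epsilon_0.
\]
\end{theorem}

\begin{theorem}\label{th2}
Let $\Omega$ be a bounded $C^2$ domain. There are $\epsilon_0,r_0>0$, depending only on $\Omega$, such that $\hat z$ is regular whenever
\[
C(\rho)+D(\rho)+G(\rho)\le\epsilon_0\quad\text{for some }\rho\le r_0.
\]
\end{theorem}

\begin{theorem}\label{th3}
Let $\Omega$ be any domain for which $\Omega(\hat x,R)$ is a half ball centered at $\hat x$. Then both criteria hold at $\hat z$ with an absolute constant $\epsilon_0$ and with $r_0=R$.
\end{theorem}

\begin{theorem}\label{th4}
Let $\Omega$ be a $C^2$ domain, bounded or not. Then the set of singular points, including those on the boundary, has zero two-dimensional Hausdorff measure. For \eqref{ns} this holds for the parabolic Hausdorff measure.
\end{theorem}

Theorem \ref{th3} gives Theorems 1.1, 1.2, 1.4, and 1.5 of \cite{DG}, and Theorem \ref{th4} gives Theorems 1.3 and 1.6 there.

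Everything will follow from the inequality
\[
\Phi(\theta r)\le N\theta\,\Phi(r)+N\theta^{-6}\big(E^{1/2}(r)\Phi(r)+G^{1/2}(r)\big),
\]
where $\Phi$ is the scaled energy norm of $u$ plus the scaled $L_{3/2}$ norm of $p$. It rests on two observations. First, the critical $L_3$ norm in \eqref{lei} can be absorbed by the left-hand side. Hence, up to a quadratic error, the energy norm is bounded \emph{linearly} by the $L_{3/2}$ norms of $u$ and $p$. Second, the splitting of Seregin \cite{Se02}, which serves in \cite{DG} to estimate the pressure, also gives the optimal decay of the $L_{3/2}$ norm of the velocity. The factor $\theta$ then yields an almost optimal rate at once. No bootstrap of decay rates and no backward heat kernel are needed. Since the Stokes system is solved in $\Omega$ itself, we neither flatten the boundary nor distinguish interior points from boundary points.

Several devices are borrowed. Subtracting the mean of $|u|^2$ comes from \cite{CKN}, and absorption by a power of the cutoff is standard for Caccioppoli inequalities. A one-step inequality with $E^{1/2}$ as a coefficient was used for the 3D interior problem in \cite{Ku}. Concluding with two radii, one a power of the other, is also done in \cite{DG}. Apart from classical facts about function spaces, we quote only maximal regularity for the Stokes system and the properties of the Bogovski\u\i\ operator.

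Section \ref{sec4d} treats \eqref{ns} in three steps. Section \ref{sec6d} shows that the same proof applies to \eqref{sns}. The Appendix proves the local Stokes estimate that we use.

\section{4D time-dependent case}\label{sec4d}

\subsection{Notation and settings}\label{secnot}
Here $d=4$. We keep the letter $d$ because the argument is also valid for $d=6$, except for \eqref{emb}, \eqref{Gdec}, and the final covering argument. These three points are revisited in Section \ref{sec6d}.

Until the proof of Theorem \ref{th3}, $\Omega$ is a bounded $C^2$ domain, and $N$ denotes constants depending only on $\Omega$. Fix $r_0\in(0,1]$ such that, for $x\in\bar\Omega$ and $r\le r_0$, the set $\Omega(x,r)$ is star-shaped with respect to a ball of radius $r/4$. This is possible: if a small ball $B(x,r)$ meets $\partial\Omega$, then in suitable coordinates $\Omega(x,r)$ is the part of the ball above a graph with Lipschitz constant at most $1/100$, and $B(x+\frac r2e_d,\frac r4)$ will do. Consequently the Sobolev, Poincar\'e, trace, and extension inequalities hold on the sets $r^{-1}\Omega(x,r)$ with uniform constants. All radii below are at most $r_0$.

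When the center $z$ is understood we write $\Omega_r$ and $\omega_r$; otherwise we write $E(r,z)$, and so on. The means of $g$ over $\Omega_r$ and $\omega_r$ are $[g]_r$ and $(g)_r$. The space $L_{s,n}$ has exponent $s$ in $x$ and $n$ in $t$, and $W^{2,1}_{s,n}$ consists of the functions with $g,\nabla g,\nabla^2g,g_t\in L_{s,n}$. We use the normalized norms
\[
\|g\|_{s,n;r}=r^{-d/s-2/n}\|g\|_{L_{s,n}(\omega_r)},\qquad\|g\|_{s;r}=\|g\|_{s,s;r}.
\]
In this notation,
\begin{equation}\label{quant}
\begin{aligned}
E(r)&=r^4\|\nabla u\|_{2;r}^2,& C(r)&=r^3\|u\|_{3;r}^3,\\
D(r)&=r^3\|p-[p]_r\|_{3/2;r}^{3/2},\qquad& G(r)&=r^6\|f\|_{6;r}^2.
\end{aligned}
\end{equation}
Define $m$ and $k$ by $\frac1m=\frac23+\frac1d$ and $\frac1k=\frac16+\frac1d$, so that $W^1_m\subset L_{3/2}$, and set
\begin{align*}
\Phi(r)&=r\|u\|_{2,\infty;r}+E^{1/2}(r)+D^{2/3}(r),\\
L(r)&=r\|u\|_{3/2;r}+D^{2/3}(r),\\
F(r)&=r^3\big\||u||\nabla u|\big\|_{m,3/2;r}+G^{1/2}(r).
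\end{align*}
These quantities are invariant when $(u,p,f)$ is replaced by $(\lambda u,\lambda^2p,\lambda^3f)(\lambda x,\lambda^2t)$. By ``let $r=1$'' we mean that we translate the center to the origin and rescale in this way. The rescaled domain is still called $\Omega$.

If $\omega(z',\theta r)\subset\omega(z,r)$, each of these quantities at $(\theta r,z')$ is at most $N(\theta)$ times its value at $(r,z)$. In particular, since $d\le6$,
\begin{equation}\label{mono}
\|g\|_{3/2;\theta r}\le\theta^{-6}\|g\|_{3/2;r},\qquad F(\theta r)\le\theta^{-6}F(r)\qquad(0<\theta\le1).
\end{equation}

Fix smooth functions $\zeta(x)$ and $\chi(t)$ with values in $[0,1]$, such that $\zeta$ is supported in $B(0,1)$ and equals $1$ on $B(0,1/2)$, while $\chi=0$ for $t\le-3/4$ and $\chi=1$ for $t\ge-1/4$. The cutoff $\eta=\zeta^3\chi^3$ satisfies
\begin{equation}\label{eta}
|\nabla\eta|^s\le N\eta\quad\text{for each fixed }s\ge3/2.
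\end{equation}
Let $r=1$. Interpolation between $L_{2,\infty}$ and $L_{4,2}$ gives, for $g=u$ and for $g=\eta u$,
\begin{equation}\label{emb}
\|g\|_{3;1}+\|g\|_{k,6;1}\le N\big(\|g\|_{2,\infty;1}+\|\nabla g\|_{2;1}\big).
\end{equation}
By H\"older's inequality $\||u||\nabla u|\|_{m,3/2;1}\le\|u\|_{k,6;1}\|\nabla u\|_{2;1}$. Hence, at every scale,
\begin{equation}\label{CF}
C\le N\Phi^3,\qquad F\le NE^{1/2}\Phi+G^{1/2}.
\end{equation}
Finally, $G(r)=r^4\|f\|^2_{L_6(\omega_r)}$, so
\begin{equation}\label{Gdec}
G(\theta r)\le\theta^4G(r)\qquad(0<\theta\le1).
\end{equation}

\subsection{The proof}
We need two facts about the linear Stokes system. The first is the classical maximal regularity theorem. See \cite{GS}, and \cite{Fr,FKS} for $C^{1,1}$ domains in any dimension.

\begin{lemma}\label{maxreg}
Let $1<s,n<\infty$, let $I=(a,b)$ have length at most $1$, and let $g\in L_{s,n}(\Omega\times I)$. Then the problem
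\[
v_t-\Delta v+\nabla\pi=g,\quad\nabla\cdot v=0,\quad v|_{\partial\Omega}=0,\quad v|_{t=a}=0
\]
has a solution with $v\in W^{2,1}_{s,n}(\Omega\times I)$ and
\[
\big\||v_t|+|\nabla^2v|+|\nabla\pi|\big\|_{L_{s,n}(\Omega\times I)}\le N(\Omega,s,n)\|g\|_{L_{s,n}(\Omega\times I)}.
\]
\end{lemma}

All the terms in this estimate scale alike, so \emph{its constant is unchanged when we let $r=1$}. Moreover, $v$ and $\nabla\pi$ are unique among the solutions with $v,\nabla v,v_t,\pi\in L_{s,n}$. To see this, test the difference of two solutions with a solution of the backward problem for the conjugate exponents.

The second fact is deduced from the first in the Appendix.

\begin{lemma}\label{local}
Let $r=1$. Suppose that $w,\nabla w,q\in L_{3/2}(\omega_1)$, that
\[
w_t-\Delta w+\nabla q=0,\qquad\nabla\cdot w=0\qquad\text{in }\omega_1,
\]
and that $w=0$ on $\partial\Omega\cap B(0,1)$, which may be empty. Then
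\[
\|w\|_{C^{1/2,1/4}(\omega_{1/32})}+\|\nabla q\|_{36,3/2;1/32}\le N\big\||w|+|\nabla w|+|q|\big\|_{3/2;1}.
\]
\end{lemma}

\subsubsection{Step 1}
We bound the energy by the weaker quantity $L$. This is the only use of the local energy inequality.

\begin{lemma}\label{cacc}
We have
\begin{align}
\Phi(r/2)&\le N\big(L(r)+F(r)\big),\label{cac1}\\
\Phi(r/2)&\le N\big(L(r)+C^{2/3}(r)+G^{1/2}(r)\big).\label{cac2}
\end{align}
\end{lemma}

\begin{proof}
Let $r=1$ and take $\psi=\eta^2$ in \eqref{lei}. By \eqref{eta},
\[
\psi+|\psi_t|+|\nabla\psi|+|\Delta\psi|+|\nabla\eta|^2\le N\eta.
\]
Since $\int_\Omega u\cdot\nabla\psi\,dx=0$ for a.e.\ $t$, we may subtract from $|u|^2+2p$ its mean over $\Omega_1$. Put
\[
h=|u|+|p-[p]_1|+|f|+\big||u|^2-[|u|^2]_1\big|,\qquad M=\|\eta u\|_{2,\infty;1}+\|\nabla(\eta u)\|_{2;1}.
\]
The right-hand side of \eqref{lei} and the integral $\int_{\omega_1}|u|^2|\nabla\eta|^2$ are both at most $N\int_{\omega_1}|\eta u|h$. Therefore, by \eqref{emb},
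\[
M^2\le N\|\eta u\|_{3;1}\|h\|_{3/2;1}\le NM\|h\|_{3/2;1}.
\]
As $M$ is finite, $M\le N\|h\|_{3/2;1}$. Together with $D(1/2)\le ND(1)$, this gives
\[
\Phi(1/2)\le N\Big(L(1)+G^{1/2}(1)+\big\||u|^2-[|u|^2]_1\big\|_{3/2;1}\Big).
\]
The last norm is at most $N\||u||\nabla u|\|_{m,3/2;1}$ by the Sobolev--Poincar\'e inequality. It is also at most $NC^{2/3}(1)$.
\end{proof}

\subsubsection{Step 2}
Next we compare $(u,p)$ with a solution of the homogeneous Stokes system.

\begin{lemma}\label{comp}
For $0<\theta\le1/32$,
\begin{align}
L(\theta r)&\le N\theta\,\Phi(r)+N\theta^{-6}F(r),\label{Ldec}\\
r\|u-(u)_{\theta r}\|_{3/2;\theta r}&\le N\theta^{1/2}\Phi(r)+N\theta^{-6}F(r).\label{osc}
\end{align}
\end{lemma}

\begin{proof}
Let $r=1$. Let $(v,\pi)$ be given by Lemma \ref{maxreg} on $\Omega\times(-1,0)$, with $(s,n)=(m,3/2)$ and $g=(f-u\cdot\nabla u)1_{\omega_1}$. Normalize $[\pi]_1=0$. Since $v$ vanishes at $t=-1$, we have $\|v\|_{m,3/2;1}\le\|v_t\|_{m,3/2;1}$. Thus $\|v\|_{W^{2,1}_{m,3/2}(\omega_1)}\le NF(1)$, and the Sobolev and Poincar\'e inequalities on $\Omega_1$ yield
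\begin{equation}\label{v}
\big\||v|+|\nabla v|+|\pi|\big\|_{3/2;1}\le NF(1).
\end{equation}
The pair $w=u-v$, $q=p-[p]_1-\pi$ satisfies the hypotheses of Lemma \ref{local}, and
\[
\big\||w|+|\nabla w|+|q|\big\|_{3/2;1}\le NY,\qquad Y:=\Phi(1)+F(1).
\]
That lemma and the Poincar\'e inequality give
\begin{gather*}
\theta\|w\|_{3/2;\theta}\le N\theta Y,\qquad\|w-(w)_\theta\|_{3/2;\theta}\le N\theta^{1/2}Y,\\
\theta^2\|q-[q]_\theta\|_{3/2;\theta}\le N\theta^3\|\nabla q\|_{36,3/2;\theta}\le N\theta^{3-\frac d{36}-\frac43}Y\le N\theta^{3/2}Y.
\end{gather*}
On the other hand, $\||v|+|\pi|\|_{3/2;\theta}\le N\theta^{-6}F(1)$ by \eqref{v} and \eqref{mono}. Adding the two contributions proves both estimates.
\end{proof}

\begin{proposition}\label{decay}
For $0<\theta\le1/64$,
\[
\Phi(\theta r)\le N\theta\,\Phi(r)+N\theta^{-6}\big(E^{1/2}(r)\Phi(r)+G^{1/2}(r)\big).
\]
\end{proposition}

\begin{proof}
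Apply \eqref{cac1} at the radius $2\theta r$. Estimate $L(2\theta r)$ by \eqref{Ldec} and $F(2\theta r)$ by \eqref{mono}, and then use \eqref{CF}.
\end{proof}

\subsubsection{Step 3}
It remains to iterate. Put $\alpha=99/100$. With $N$ as in Proposition \ref{decay}, fix $\theta\le1/64$ so that $N\theta\le\theta^\alpha/4$, and then $\delta>0$ so that $N\theta^{-6}\delta\le\theta^\alpha/4$. From now on constants may depend on these choices. We obtain
\begin{equation}\label{step}
E(r)\le\delta^2\quad\Longrightarrow\quad\Phi(\theta r)\le\tfrac12\theta^\alpha\Phi(r)+NG^{1/2}(r).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
We first show that, for a small $\epsilon=\epsilon(\Omega)\in(0,1)$, the condition $C(\rho)+D(\rho)+G(\rho)\le\epsilon$ implies that $u$ is H\"older continuous in $\omega(\hat z,\rho/4)$.

Let $\rho=1$. By \eqref{cac2}, $\Phi(1/2,\hat z)\le N\epsilon^{1/3}$. Take as center any $z$ in the closure of $\omega(\hat z,1/4)$, and put $r_j=\theta^j/4$ for $j\ge 0$. Since $\omega(z,1/4)\subset\omega(\hat z,1/2)$, we get from this bound and \eqref{Gdec} that
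\[
\Phi(1/4,z)\le N\epsilon^{1/3},\qquad G^{1/2}(r_j,z)\le N\epsilon^{1/2}\theta^{2j}.
\]
If $\epsilon$ is small, then $\Phi(r_j,z)\le\delta\theta^{j\alpha}$ for all $j$. Indeed, this holds for $j=0$. If it holds for $j$, then $E(r_j,z)\le\delta^2$, and \eqref{step} gives
\[
\Phi(r_{j+1},z)\le\tfrac12\delta\theta^{(j+1)\alpha}+N\epsilon^{1/2}\theta^{2j}\le\delta\theta^{(j+1)\alpha}.
\]
Passing to intermediate radii and using \eqref{CF}, we find
\[
\Phi(r,z)\le Nr^\alpha,\qquad F(r,z)\le Nr^{2\alpha}\qquad(0<r\le1/4).
\]
For $r\le32^{-10}$, apply \eqref{osc} with $r^{1/10}$ in place of $\theta$. With $\sigma=r^{11/10}$, the result is
\[
\|u-(u)_\sigma\|_{3/2;\sigma}\le N\big(r^{\alpha-1+\frac1{20}}+r^{2\alpha-1-\frac35}\big)\le Nr^{1/25}\le N\sigma^{1/30}.
\]
This holds uniformly in $z$ for all small $\sigma$, and $|\omega(z,\sigma)|\ge\sigma^{d+2}/N$. By Campanato's criterion, $u$ is H\"older continuous in $\omega(\hat z,1/4)$, as claimed.

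Now take $\epsilon_0=\epsilon/2$. If $\hat t=T$, we are done. If $\hat t<T$, note that $C(\rho)+D(\rho)+G(\rho)$ depends continuously on $\hat t$. The claim therefore applies at $(\hat x,\hat t+\tau)$ for small $\tau>0$, and this gives a full relative neighborhood of $\hat z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $\epsilon_0=\delta^2/2$. Then \eqref{step} applies at $\hat z$ for all $r$ up to some $\rho>0$, so
\[
\Phi(\theta^{j+1}\rho)\le\tfrac12\Phi(\theta^j\rho)+NG^{1/2}(\theta^j\rho).
\]
The last term tends to zero by \eqref{Gdec}, and hence $\Phi(\theta^j\rho)\to0$. By \eqref{CF}, $C+D+G$ tends to zero along these radii, and Theorem \ref{th2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The two proofs above use the equations and the boundary condition only for $x\in B(\hat x,\rho)$, and \eqref{lei} only for test functions supported over that ball. They therefore apply to any domain that coincides in $B(\hat x,\rho)$ with a bounded $C^2$ domain $\Omega'$, with the constants of $\Omega'$.

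Fix once and for all a smooth bounded $\Omega'$ that coincides with a half space in $B(0,1)$, with $0\in\partial\Omega'$. Given $\rho\le R$, a rigid motion and a scaling reduce the problem to $\hat x=0$, $\rho=r_0(\Omega')$, and $\Omega(0,\rho)=\Omega'(0,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Cover $\bar\Omega$ by countably many open balls, in each of which $\Omega$ coincides with a bounded $C^2$ domain. It suffices to consider the singular points lying over one such ball. By Theorem \ref{th1} and the locality just noted, they all satisfy $\limsup_{r\searrow0}E(r)>\epsilon_0$ with a common $\epsilon_0>0$.

We finish as in \cite{CKN}. Given $\sigma>0$, Vitali's lemma provides disjoint parabolic balls $P_i=B(x_i,r_i)\times(t_i-r_i^2,t_i+r_i^2)$ with $r_i<\sigma$, whose fivefold dilates cover these points, such that
\[
\epsilon_0\sum_ir_i^2\le\int_{Q_T\cap\bigcup_iP_i}|\nabla u|^2.
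\]
In particular $|\bigcup_iP_i|\le N\sigma^4\sum_ir_i^2\to0$ as $\sigma\to0$. By absolute continuity of the integral, $\sum_ir_i^2\to0$.
\end{proof}

\section{6D stationary case}\label{sec6d}

Let $d=6$ and let $(u,p)$ be a suitable weak solution of \eqref{sns}. Regard it as a time-independent solution of \eqref{ns} in $\Omega\times(0,T)$, with $T$ as large as we please. It satisfies \eqref{lei}: apply \eqref{slei} to $\psi(\cdot,\tau)$, integrate over $0<\tau<t$, and add the identity
\[
\int_\Omega|u|^2\psi(x,t)\,dx=\int_{Q_t}|u|^2\psi_t.
\]
For time-independent functions in dimension six, the quantities \eqref{quant} are exactly the stationary quantities of the Introduction. We check the three points singled out in Section \ref{secnot}.

In \eqref{emb} we now have $k=3$. Both $u$ and $\eta u$ have the form $a(t)g_0(x)$, with $0\le a\le1$ and $a=1$ on $(-1/4,0)$. The left-hand side of \eqref{emb} is thus at most $2\|g_0\|_{L_3(\Omega_1)}$, and the right-hand side controls $\|g_0\|_{W^1_2(\Omega_1)}$. So \eqref{emb} follows from the embedding $W^1_2\subset L_3$. The auxiliary functions $v$ and $w$ of Lemma \ref{comp} do depend on $t$, but \eqref{emb} is never applied to them.

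Inequality \eqref{Gdec} holds because $G(r)=r^4\|f\|^2_{L_6(\Omega_r)}$. In the covering argument we take Euclidean balls in $\bR^6$ for the $P_i$, and again $|P_i|\le N\sigma^4r_i^2$. This proves Theorems \ref{th1}--\ref{th4} for \eqref{sns}.\qed

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For flat boundaries, Lemma \ref{local} goes back to Seregin \cite{Se00}. We follow the plan of \cite[Section 2]{SS}, which uses a multiplicative estimate of Filonov and Shilkin \cite{FS} and mollification in time as in \cite{VS}. With \eqref{eta}, the argument can be carried out directly in a $C^2$ domain and with a single cutoff.

Since $\Omega_1$ is star-shaped with respect to a ball of radius $1/4$, it has a Bogovski\u\i\ operator $\cB$; see \cite[Theorem 3.2, Corollary 3.4, and Remark 3.5]{CM}. This linear operator maps distributions $h$ supported in $\bar\Omega_1$ to vector fields supported in $\bar\Omega_1$. It satisfies $\nabla\cdot\cB h=h$ when $\int h=0$, and
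\begin{equation}\label{bog}
\|\cB h\|_{W^{j+1}_s(\bR^d)}\le N\|h\|_{W^j_s(\bR^d)},\qquad j=-1,0,1,\quad1<s<\infty.
\end{equation}
The constant depends only on $s$ and $d$, because $\cB$ is a translate of one fixed pseudodifferential operator of order $-1$.

\begin{proof}[Proof of Lemma \ref{local}]
Let $n=3/2$ and $3/2\le s<\infty$. We claim that
\begin{equation}\label{gain}
\big\||w_t|+|\nabla^2w|+|\nabla q|\big\|_{s,n;1/2}\le NY,\qquad Y:=\big\||w|+|\nabla w|+|q|\big\|_{s,n;1},
\end{equation}
whenever $Y$ is finite. Only the times $t\ge-3/4$ will be used. By mollifying in $t$ with a one-sided kernel and passing to the limit at the end, we may assume that $w$ and $q$ are smooth functions of $t$ with values in $W^1_s(\Omega_1)$ and $L_s(\Omega_1)$.

Extend $\eta w$, $\eta q$, and $w\cdot\nabla\eta$ by zero outside $\Omega_1$. The function $w\cdot\nabla\eta=\nabla\cdot(\eta w)$ belongs to $W^1_s(\bR^d)$ and has mean zero. Put $b=\cB(w\cdot\nabla\eta)$ and $U=\eta w-b$. Then $U$ is divergence free, vanishes on $\partial\Omega$ and at $t=-1$, and satisfies
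\[
U_t-\Delta U+\nabla(\eta q)=(\eta_t-\Delta\eta)w-2\nabla\eta\cdot\nabla w+q\nabla\eta+\Delta b-b_t
\]
in $\Omega\times(-1,0)$, where $b_t=\cB(w\cdot\nabla\eta_t)+\cB(w_t\cdot\nabla\eta)$. Lemma \ref{maxreg}, the uniqueness statement after it, and \eqref{bog} give
\begin{equation}\label{X}
\begin{aligned}
X&:=\big\|\eta(|w_t|+|\nabla^2w|+|\nabla q|)\big\|_{s,n;1}\\
&\le NY+N\|w_t\cdot\nabla\eta\|_{L_n(-1,0;W^{-1}_s(\bR^d))}<\infty.
\end{aligned}
\end{equation}
The same reasoning applies with a larger spatial cutoff. Hence, for a.e.\ $t$ with $\chi(t)\ne0$, the matrix $S_{ij}=\partial_jw_i-q\delta_{ij}$ is of class $W^1_s$ up to $\partial\Omega$ near the support of $\zeta$.

Fix such a $t$, and let $\nu$ be the outer normal. Since $w_t=\nabla\cdot S$, for $\phi\in C_0^\infty(\bR^d)$ we have
\[
\int_{\Omega_1}\phi\,w_t\cdot\nabla\eta=-\int_{\Omega_1}S:\nabla(\phi\nabla\eta)+\int_{\partial\Omega}\phi\,\nabla\eta\cdot S\nu.
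\]
By \eqref{eta} and the $W^1_1$ trace inequality applied to $\eta|S|^s$,
\[
\int_{\partial\Omega}|\nabla\eta|^s|S|^s\le N\int_{\partial\Omega}\eta|S|^s\le N\int_{\Omega_1}\big(|S|^s+\eta|\nabla S||S|^{s-1}\big).
\]
These two formulas and the trace inequality for $\phi$ show that
\[
\|w_t\cdot\nabla\eta\|_{W^{-1}_s(\bR^d)}\le N\|S\|_{L_s(\Omega_1)}+N\|\eta\nabla S\|_{L_s(\Omega_1)}^{1/s}\|S\|_{L_s(\Omega_1)}^{1-1/s}.
\]
Inserting this in \eqref{X} and using H\"older's inequality in $t$, we get $X\le NY+NX^{1/s}Y^{1-1/s}$. Thus $X\le NY$, which proves \eqref{gain}.

By \eqref{gain} and the Sobolev--Poincar\'e inequality, the norms of $w$, $\nabla w$, and $q-[q]_{1/2}$ in $L_{\tilde s,n}(\omega_{1/2})$ are at most $NY$, provided that $s\le\tilde s<\infty$ and $1/s-1/\tilde s\le1/6$. We may therefore apply \eqref{gain} successively with $s=3/2,2,3,6,36$, halving the radius and subtracting the spatial mean of $q$ each time. This gives
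\[
\|w\|_{W^{2,1}_{36,3/2}(\omega_{1/32})}+\|\nabla q\|_{36,3/2;1/32}\le N\big\||w|+|\nabla w|+|q|\big\|_{3/2;1}.
\]
Finally, the parabolic Sobolev embedding $W^{2,1}_{s,n}\subset C^{\mu,\mu/2}$ holds for $0<\mu<1$ with $\mu\le2-d/s-2/n$; see \cite[Section 10]{BIN}. Its constant is uniform, since we may first extend $w$ in $x$. As $2-d/36-4/3\ge1/2$, the lemma follows.
\end{proof}

\end{document}
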